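\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Gordian distance and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosman, Davis, Martin and Vance bounded the number $u_k(L)$ of crossing changes needed to make a link $C_k$-trivial, and asked whether an algorithm can compute it. We prove that $u_k$ is computable if and only if $k\le 3$. For $k\ge4$, no algorithm even estimates $u_k$ to within $\varepsilon n^2$ on $n$-component links, for any fixed large $n$ and some $\varepsilon>0$ depending only on $k$. Their estimate, which has error $n^2$, is therefore optimal up to a constant among all computable estimates. As a consequence, the best lower bound on the unlinking number obtainable from Milnor invariants of length at most $k$ is not computable. For $k=3$ we give an exact formula and show that the decision problem is NP-complete. Finally, we show that their bound is attained by a two-component link when $k\ge 8$.
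\end{abstract}

\maketitle

\section{Introduction}

The unlinking number $u(L)$ counts the fewest crossing changes that turn a link $L\subset S^3$ into the unlink. No algorithm for it is known, and computing it is NP-hard \cite{dMRST,KT}. In practice one bounds it from below using invariants that can be computed.

The simplest such bound is $\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|$. The next candidates are Milnor's higher linking numbers \cite{M1,M2}. Those of length at most $k$ are preserved by Habiro's $C_k$-equivalence \cite{Hab}. This leads to the \emph{$C_k$-trivializing number} $u_k(L)$, the fewest crossing changes that make $L$ $C_k$-equivalent to the unlink. Every knot has $u_k\le1$, by work of Ohyama, Taniyama and Yamada \cite{OTY}. Bosman, Davis, Martin and Vance extended this to links.

\begin{theorem*}[Corollary 1.5 of \cite{BDMV}]
Every $n$-component link satisfies $\Lambda(L)\le u_k(L)\le \Lambda(L)+n^2$ for all $k$.
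\end{theorem*}

They suggest that $u_k$ may be far easier to find than $u$, and they raise the following problem.

\begin{question}[Section 1.2 of \cite{BDMV}]
Can $u_k$ be computed by an algorithm, and if so, in polynomial time?
\end{question}

We answer this for every $k$. Links are given to an algorithm as diagrams.

\begin{theorem}\label{thm:main}
The invariant $u_k$ is computable if and only if $k\le3$. More precisely:
\begin{enumerate}
\item for $k\le 2$, it is computable in polynomial time;
\item for $k=3$, deciding whether $u_k(L)\le m$ is NP-complete;
\item for each $k\ge4$, no algorithm computes it.
\end{enumerate}
\end{theorem}

Part (3) survives fixing the number of components, allowing a large error, and changing the target. For a class $\CC$ of links, let $d(L,\CC)$ be the fewest crossing changes that move $L$ into $\CC$. Let $\M_k$ be the class of links whose Milnor invariants of length at most $k$ with distinct indices all vanish.

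\begin{theorem}\label{thm:approx}
For each $k\ge 4$ there are $n_0\in\mathbb N$ and $\varepsilon>0$ with the following property. Let $\CC$ be any class of links that contains the $C_k$-trivial links and is contained in $\M_k$, and let $n\ge n_0$. Then no algorithm, given an $n$-component link $L$ with vanishing linking numbers, always returns an integer within $\varepsilon n^2$ of $d(L,\CC)$.
\end{theorem}

Taking $\CC$ to be the $C_k$-trivial links shows that no computable estimate of $u_k$ improves on the theorem of \cite{BDMV} by more than a constant factor. We may also take $\CC$ to be the links whose Milnor invariants of length at most $k$ all vanish. This is the distance asked for in \cite[Question 1.1]{BDMV}. A third choice is the class of links bounding a Whitney tower of degree $k$ in the $4$-ball, which by \cite{CST} are the links related to the unlink by concordances and $C_k$-equivalences.

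The best lower bound on $u(L)$ that a given set of invariants can supply is the least unlinking number among links sharing those invariants with $L$. Our construction shows that this bound cannot be extracted, even when the invariants themselves are easy to compute.

\begin{corollary}\label{cor:best}
Fix $k\ge4$. Neither of the following is a computable function of $L$:
\begin{enumerate}
\item the least unlinking number of a link $C_k$-equivalent to $L$;
\item the least unlinking number of a link having the same Milnor invariants of length at most $k$ as $L$.
\end{enumerate}
\end{corollary}

\subsection{Comparison with earlier work}

The hardness results of \cite{dMRST,KT} concern $u$ itself and encode finite Boolean problems. Here the unknowns are unbounded integers. They record how the arcs guiding the crossing changes wind around the rest of the link.

A crossing change between two fixed components alters a certain matrix of Milnor invariants by a matrix of rank at most one. This is a form of Polyak's skein relation \cite{Pol}. Crossing changes between other pairs of components can reset individual entries. Minimizing the total number thus becomes the problem of completing a partial integer matrix to one of small rank. Shitov \cite{Shi} showed that this problem contains Hilbert's tenth problem.

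Equations in nilpotent groups have long been known to be undecidable; see \cite{Rom}. The added difficulty for links is that crossing changes may be made anywhere, so they must be forced onto the intended components with nothing to spare. We do this with many overlapping sublinks, a device used for lower bounds in \cite{BDMOV}.

\subsection{How large can $u_k$ be?}

Following \cite{BDMV}, let $C(n,k)$ be the largest value of $u_k$ on $n$-component links with vanishing linking numbers. That paper asks whether $C(n,k)=n^2$, and shows that $3\le C(2,k)\le4$ for $k\ge4$. We determine two families of values.

\begin{theorem}\label{thm:values}
We have $C(n,3)=n+2\lfloor (n-1)^2/4\rfloor$ for all $n$, and $C(2,k)=4$ for all $k\ge8$.
\end{theorem}

\subsection{What about the unlinking number itself?}

We do not decide whether $u$ is computable. Our lower bounds apply to $u$. Our upper bounds, however, leave behind a $C_k$-trivial link that depends on the solution of a Diophantine equation, and we cannot control its unlinking number.

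\subsection{Outline of the paper}

Section~\ref{sec:background} collects what we need about pure braids and Milnor invariants. Section~\ref{sec:rank} turns a partial matrix into a link and proves Theorem~\ref{thm:approx} and Corollary~\ref{cor:best}. Section~\ref{sec:low} computes $u_3$ and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:values}.

\section{Pure braids, Milnor invariants, and $C_k$-equivalence}\label{sec:background}

Links are ordered and oriented. A crossing change is \emph{mixed} if it involves two different components. If $\lk(L_i,L_j)$ vanishes before and after a sequence of crossing changes, then an even number of them are between $L_i$ and $L_j$.

Let $P_n$ be the pure braid group, with its usual generators $A_{ij}=A_{ji}$, and let $\widehat\beta$ denote the closure of $\beta$. Inserting a conjugate of $A_{ij}^{\pm1}$ into a braid changes its closure by one crossing change. Deleting a set of strands is a homomorphism. It kills $A_{ij}$ if $i$ or $j$ is deleted, and otherwise takes it to the corresponding generator.

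We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The lower central series of $P_n$ is $\gamma_1=P_n$, $\gamma_{d+1}=[\gamma_d,P_n]$. Commutators make $\bigoplus_d\gamma_d/\gamma_{d+1}$ a Lie ring. In it the classes $t_{ij}$ of the $A_{ij}$ satisfy
\begin{equation}\label{eq:4T}
[t_{ij},t_{pq}]=0,\qquad [t_{ij},\,t_{ip}+t_{jp}]=0
\end{equation}
whenever $i,j,p,q$ are distinct \cite{Koh}.

Two links are $C_k$-equivalent if they are related by surgeries on simple tree claspers of degree $k$, that is, with $k+1$ leaves \cite{Hab}. Until Section~\ref{sec:low} we need only two facts about this relation.

\begin{theorem}[Habiro]\label{thm:habiro}\hfill
\begin{enumerate}
\item \cite[Theorem 7.2]{Hab} $C_k$-equivalent links have the same Milnor invariants of length at most $k$.
\item \cite[Theorem 5.4]{Hab} If $\beta\in P_n$ and $\rho\in\gamma_k$, then $\widehat\beta$ and $\widehat{\beta\rho}$ are $C_k$-equivalent.
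\end{enumerate}
\end{theorem}

The use of braid commutators in the second statement goes back to Stanford \cite{Sta}.

Now let $\sigma$ be a string link, with meridians $m_i$ and longitudes $\lambda_i$. The meridians identify the nilpotent quotients of its group with those of a free group. So $m_i\mapsto 1+X_i$ defines a homomorphism $E$, the Magnus expansion, to the units of the ring of power series in noncommuting variables $X_i$. For a word $I=i_1\dots i_l$ and a series $G$, let $G_I$ be the coefficient of $X_{i_1}\cdots X_{i_l}$. The Milnor invariant
\[
\mu_\sigma(I;j)=E(\lambda_j)_I
\]
has length $l+1$. We use the following standard properties of the invariants with distinct indices \cite{M1,HL}.
\begin{enumerate}
\item[(M1)] $\mu_\sigma(I;j)$ depends only on the strands named in $I$ and $j$, and is unchanged by self-crossing changes.
\item[(M2)] Suppose that the invariants of $\widehat\sigma$ of length less than $l$, with distinct indices in a set $S$, vanish. Then so do those of $\sigma$. Moreover, the length $l$ invariants of $\widehat\sigma$ with distinct indices in $S$ are well-defined integers and equal those of $\sigma$.
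\end{enumerate}

Every link is the closure of a string link $\sigma$, and any sequence of crossing changes on $\widehat\sigma$ can be carried out on $\sigma$. Indeed, the ball containing the closing arcs is a regular neighborhood of a tree meeting each component once. The arc guiding a crossing change can be moved off this tree.

\begin{lemma}\label{lem:commutator}
Let $c,s_1,\dots,s_l$ be distinct, with $l\ge2$. Let $\rho$ be an iterated commutator in $A_{cs_1},\dots,A_{cs_l}$, each used once, and let $N\in\Z$. Then the invariants of $\rho^N$ with distinct indices and length at most $l$ vanish. For an ordering $I$ of $s_1,\dots,s_l$, the invariant $\mu_{\rho^N}(I;c)$ is $\pm N$ times the coefficient of $I$ in the corresponding iterated bracket of $X_{s_1},\dots,X_{s_l}$. The sign is independent of $N$.
\end{lemma}

\begin{proof}
Deleting any one of the $l+1$ strands makes $\rho$ trivial, which gives the first claim. In the complement of the other strands, which form a trivial braid, strand $c$ traces the same commutator in conjugates of the meridians $m_{s_i}$, up to orientation conventions. The lowest nonconstant term of its Magnus expansion is therefore the stated bracket, up to sign.
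\end{proof}

The next lemma is the source of the rank one matrices; compare \cite{Pol}.

\begin{lemma}\label{lem:crossing}
Let $\sigma'$ be obtained from $\sigma$ by a crossing change between distinct strands $a$ and $b$. There are a sign $\epsilon$ and power series $G,H$ with constant term $1$ such that
\[
\mu_{\sigma'}(I\,a\,J;b)-\mu_{\sigma}(I\,a\,J;b)=\epsilon\,G_IH_J
\]
for all words $I,J$, possibly empty, that contain neither $a$ nor $b$. Moreover $G_i+H_i=\mu_\sigma(i;b)$ for each strand $i\ne a,b$.
\end{lemma}

\begin{proof}
Perform the crossing change by moving only strand $b$. The coefficients in question do not involve $X_b$, so they may be computed in the complement of the remaining strands, which is unchanged. There the longitude $\lambda$ of $b$ is replaced by $\lambda'=g\,m_a^{\epsilon}g^{-1}\lambda$ for some $g$. Put $G=E(g)$ and $H=E(g^{-1}\lambda)$. Then
\[
E(\lambda')-E(\lambda)=G\,\bigl((1+X_a)^\epsilon-1\bigr)\,H .
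\]
A monomial containing $X_a$ exactly once must take it from the middle factor, where its coefficient is $\epsilon$. This proves the formula. The last claim follows from $GH=E(\lambda)$.
\end{proof}

\section{Crossing changes and the rank of a matrix}\label{sec:rank}

A \emph{partial matrix} is a matrix in which some entries are \emph{known} integers and the rest are \emph{unknown}. A \emph{completion} fills in the unknown entries with integers. Shitov \cite{Shi} proved the undecidability of the completion problem already for rank three. The following version suffices for us and has a short proof.

\begin{lemma}\label{lem:matrix}
There are an integer $r\ge 1$ and partial matrices $B(0),B(1),\dots$, which differ only in the value $\nu$ of one known entry of $B(\nu)$, such that no algorithm decides from $\nu$ whether $B(\nu)$ has a completion of rank at most $r$.
\end{lemma}

\begin{proof}
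By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $P(\nu,x)$ for which the set of $\nu\ge0$ such that $P(\nu,x)=0$ has an integer solution is not recursive. Adding variables, rewrite this equation as a system in $x_1,\dots,x_N$. Each equation of the system is either linear, or of the form $x_ix_j=x_l$ with $i,j,l$ distinct. The parameter $\nu$ occurs only as the constant term of one linear equation.

Let $r=N+2$, and let $e_0,e_1,\dots,e_N,e_\infty$ be the basis of $\Z^r$. Take the upper left $r\times r$ block of $B(\nu)$ to be the identity. The completions of rank at most $r$ are then exactly those of the form
\[
\begin{pmatrix} I&V\\ U&UV\end{pmatrix}.
\]
So a partial matrix lets us introduce row vectors $p$ and column vectors $q$ in $\Z^r$, prescribe any of their coordinates, and prescribe any of the products $p\cdot q$.

Introduce a row $p=e_0+\sum x_ie_i$, with the $x_i$ unknown. For each linear equation $\sum\kappa_ix_i=\kappa$, introduce the column $\sum\kappa_ie_i$ and prescribe that its product with $p$ is $\kappa$. For each equation $x_ix_j=x_l$, introduce two columns and a row
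\[
q=\xi e_i-e_l-e_\infty,\qquad q'=\zeta e_0-e_j-e_\infty,\qquad p'=e_0+e_i+\eta e_\infty,
\]
with $\xi,\zeta,\eta$ unknown. Prescribe that the four products
\[
p\cdot q=\xi x_i-x_l,\qquad p\cdot q'=\zeta-x_j,\qquad p'\cdot q=\xi-\eta,\qquad p'\cdot q'=\zeta-\eta
\]
vanish. This says that $\xi=\eta=\zeta=x_j$ and $x_ix_j=x_l$. Leave all other products unknown. The completions of rank at most $r$ now correspond to the integer solutions of the system.
\end{proof}

Fix $k\ge4$, a partial matrix $B$ and an integer $r\ge1$. We build a pure braid $\beta$ and an integer $T$.

Put $m=2r+2$. Let $\widetilde B$ be the partial matrix obtained by repeating each row and each column of $B$ exactly $2m+2$ times. The first strands of the braid are, in this order:
\begin{itemize}
\item two strands $a$ and $b$;
\item one strand $y$ for each column $y$ of $\widetilde B$;
\item $k-3$ strands $w_1,\dots,w_{k-3}$ for each row $w$ of $\widetilde B$.
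\end{itemize}
Let $\F$ be the set of pairs of strands $(w_i,y)$ for which the entry $(w,y)$ is unknown, and put
\[
T=2|\F|+m .
\]
Finally, add $2T+1$ pairs of \emph{guard} strands $z_l,z_l'$.

For a row $w$, a column $y$, and a pair $(c,y)\in\F$, define
\begin{align*}
\omega_w&=[\dots[[A_{bw_1},A_{bw_2}],A_{bw_3}],\dots,A_{bw_{k-3}}]\in\gamma_{k-3},\\
e_{wy}&=[[A_{ba},A_{by}],\omega_w]\in\gamma_{k-1},\\
Q_{cy}&=\Bigl[A_{cy},\ A_{ca}\prod_{l}[A_{cz_l},A_{cz'_l}]\Bigr]\in\gamma_2 .
\end{align*}
When $k=4$, we mean $\omega_w=A_{bw_1}$. With the products taken in any fixed order, set
\[
\beta=\prod_{(c,y)\in\F}Q_{cy}\ \cdot\prod_{(w,y)\text{ known}}e_{wy}^{\,\widetilde B_{wy}} .
\]
Since $\beta\in\gamma_2$, all linking numbers of $\widehat\beta$ vanish. Note that $T$ and the number of strands do not depend on the values of the known entries.

The second product stores the known entries as Milnor invariants. Each factor $Q_{cy}$ will force two crossing changes between $c$ and $y$, and these can be reused to set the corresponding unknown entry.

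\begin{proposition}\label{prop:upper}
If $B$ has a completion of rank at most $r$, then $\beta=\beta'\rho$, where $\rho\in\gamma_k$ and $\beta'$ is a product of $T$ conjugates of generators $A_{ij}^{\pm1}$.
\end{proposition}

\begin{proof}
Repeating rows and columns gives a completion $N$ of $\widetilde B$ of rank at most $r$. Its columns generate a free abelian group of rank at most $r$. Hence
\[
N_{wy}=\sum_{s=1}^r p_{ws}q_{sy}
\]
for some integers $p_{ws}$ and $q_{sy}$.

We work modulo $\gamma_k$, where the elements of $\gamma_{k-1}$ are central. Let $\bar\omega_w$ and $\bar e_{wy}$ be the classes of $\omega_w$ and $e_{wy}$ in the Lie ring, and write $\tau(c,y)=[t_{ca},t_{cy}]$. Thus $\bar e_{wy}=[\tau(b,y),\bar\omega_w]$. We first establish two other expressions for this class:
\begin{equation}\label{eq:two}
\bar e_{wy}=-\bigl[[t_{ab},\bar\omega_w],t_{ay}\bigr]=-\sum_{i=1}^{k-3}[\tau(w_i,y),\bar\omega_w].
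\end{equation}

By \eqref{eq:4T}, $t_{ay}$ commutes with every $t_{bw_i}$ and hence with $\bar\omega_w$. Also $[t_{ab},t_{ay}]=-\tau(b,y)$. The Jacobi identity now gives the first expression.

For the second, let $S=\{b,w_1,\dots,w_{k-3}\}$. By \eqref{eq:4T},
\[
\sum_{c\in S}\tau(c,y)=\Bigl[\sum_{c\in S}t_{ca},\ \sum_{c\in S}t_{cy}\Bigr],
\]
and both sums on the right commute with every $t_{bw_i}$. So the left side commutes with $\bar\omega_w$. This proves \eqref{eq:two}.

We next produce the whole matrix $N$ from $m$ conjugates of $A^{\pm1}$, where $A=A_{ab}$. For $1\le s\le r$, let
\[
h_s=\prod_w\omega_w^{\,p_{ws}},\qquad g_s=\prod_yA_{ay}^{-q_{sy}}.
\]
Put $A_0=A$ and $A_s=A_{s-1}^{h_s}$. Then set
\[
v_s=A_{s-1}^{-1}A_s=[A_{s-1},h_s]\quad(1\le s\le r),\qquad v_{r+1}=A_r^{-1}A .
\]
The product $v_1\cdots v_{r+1}$ telescopes to $1$. For $s\le r$, the element $v_s$ lies in $\gamma_{k-2}$ and has class $\sum_wp_{ws}[t_{ab},\bar\omega_w]$. Hence $[v_s,g_s]$ lies in $\gamma_{k-1}$, and by \eqref{eq:two} its class is $\sum_{w,y}p_{ws}q_{sy}\bar e_{wy}$. Since $v_s^{g_s}=v_s[v_s,g_s]$, we obtain
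\begin{equation}\label{eq:delta}
\delta:=v_1^{g_1}\cdots v_r^{g_r}\,v_{r+1}\equiv\prod_{\text{all }(w,y)}e_{wy}^{N_{wy}}\pmod{\gamma_k}.
\end{equation}
The braid $\delta$ is a product of $2r+2=m$ conjugates of $A^{\pm1}$.

It remains to cancel the factors of \eqref{eq:delta} that belong to unknown entries. For $(w_i,y)\in\F$, let $Q'_{w_iy}$ be the conjugate of $Q_{w_iy}$ by $\omega_w^{-N_{wy}}$. The class of $Q_{w_iy}$ in $\gamma_2/\gamma_3$ is $-\tau(w_i,y)$. So $Q'_{w_iy}$ equals $Q_{w_iy}$ times an element of $\gamma_{k-1}$ of class $N_{wy}[\tau(w_i,y),\bar\omega_w]$. By \eqref{eq:two}, the sum of these classes over $i$ is $-N_{wy}\bar e_{wy}$. Therefore
\[
\beta':=\prod_{(c,y)\in\F}Q'_{cy}\cdot\delta\ \equiv\ \beta\pmod{\gamma_k}.
\]
Each $Q'_{cy}$ is a product of two conjugates of $A_{cy}^{\pm1}$, so $\beta'$ has $2|\F|+m=T$ factors.
\end{proof}

The converse must allow arbitrary crossing changes, which need not respect the braid form.

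\begin{proposition}\label{prop:lower}
Suppose that $B$ has no completion of rank at most $r$. Let $L$ be a link whose Milnor invariants of length at most $k$ with distinct indices agree with those of $\widehat\beta$. Then any sequence of crossing changes that moves $L$ into $\M_k$ contains at least $T+2$ mixed ones.
\end{proposition}

\begin{proof}
The number of mixed crossing changes is even, and so is $T$. We therefore assume there are at most $T$ of them and construct a completion of rank at most $r$.

Write $L=\widehat\sigma$ and carry out the sequence on $\sigma$. By (M2), the invariants of the final string link with distinct indices and length at most $k$ vanish.

Deleting strands from $\beta$ gives the following braids.
\begin{enumerate}
\item[(a)] On $\{c,y,z_l,z_l'\}$, with $(c,y)\in\F$, we get $[A_{cy},[A_{cz_l},A_{cz_l'}]]$.
\item[(b)] On $\{a,b,y,y'\}$, with $y\neq y'$ columns, we get the trivial braid. The same holds on $\{a,b,w_1,\dots,w_{k-3}\}$.
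\item[(c)] On $\{a,b,y,w_1,\dots,w_{k-3}\}$, with $(w,y)$ known, we get $e_{wy}^{\widetilde B_{wy}}$. Here $e_{wy}$ is the same $k$-strand braid for every $(w,y)$.
\end{enumerate}
Lemma~\ref{lem:commutator} and (M2) now determine the invariants of $\sigma$ with distinct indices on these sets of strands. In case (a), one of length four is nonzero. In case (b), they all vanish. In case (c),
\begin{equation}\label{eq:entry}
\mu_\sigma(y\,a\,w_1\dots w_{k-3};b)=\theta\,\widetilde B_{wy},
\end{equation}
where the sign $\theta=\pm1$ is independent of $(w,y)$.

\smallskip\noindent\emph{Step 1: the pairs in $\F$ use all but $m$ of the mixed crossing changes.}
The mixed crossing changes involve at most $2T$ strands, so some guard pair $z_l,z_l'$ takes part in none of them. Let $(c,y)\in\F$. By (a) and (M1), there is a mixed crossing change between two of the strands $c,y,z_l,z'_l$. It must be between $c$ and $y$, and by parity there are at least two such.

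Call a mixed crossing change \emph{ordinary} if it is not between a pair in $\F$. There are at most $T-2|\F|=m$ ordinary crossing changes.

\smallskip\noindent\emph{Step 2: choosing undisturbed copies.}
The ordinary crossing changes involve at most $2m$ strands, and every row and column of $B$ has $2m+2$ copies. So we can choose one copy of each row, and two copies of each column, whose strands take part in no ordinary crossing change. From now on, $w$ denotes a chosen row and $y,y'$ denote chosen columns. Within the sets of strands in (b) and (c), the only mixed crossing changes are then those between $a$ and $b$.

\smallskip\noindent\emph{Step 3: the crossing changes between $a$ and $b$.}
Suppose there are $m'$ of these, so that $m'\le m$. Lemma~\ref{lem:crossing} assigns to the $s$-th one a sign $\epsilon_s$ and series $G^s,H^s$. Let $I\,a\,J\,b$ be a word of distinct strands from one of the sets in (b) or (c). By (M1) and Step 2, no other crossing change affects $\mu(I\,a\,J;b)$, and its final value is zero. Hence
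\begin{equation}\label{eq:sum}
\mu_\sigma(I\,a\,J;b)=-\sum_{s=1}^{m'}\epsilon_s\,G^s_I\,H^s_J .
\end{equation}

Give $\Q^{m'}$ the nondegenerate form $\langle\alpha,\xi\rangle=\sum_s\epsilon_s\alpha_s\xi_s$, and consider the integer vectors
\[
\one=(1,\dots,1),\qquad \alpha_y=(G^s_y)_s,\qquad \xi_w=(H^s_{w_1\dots w_{k-3}})_s .
\]
The linking number of $b$ and $y$ stays zero throughout the sequence, so $H^s_y=-G^s_y$ by Lemma~\ref{lem:crossing}. Applying \eqref{eq:sum} in case (b) gives
\begin{equation}\label{eq:orth}
\langle\one,\one\rangle=\langle\alpha_y,\one\rangle=\langle\one,\xi_w\rangle=0,\qquad \langle\alpha_y,\alpha_{y'}\rangle=0\quad(y\ne y').
\end{equation}
Applying it in case (c), together with \eqref{eq:entry}, gives
\begin{equation}\label{eq:known}
-\theta\,\langle\alpha_y,\xi_w\rangle=\widetilde B_{wy}\qquad\text{whenever $(w,y)$ is known.}
\end{equation}

\smallskip\noindent\emph{Step 4: the rank.}
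If $m'=0$, then \eqref{eq:known} shows that the zero matrix completes $B$. Otherwise $\one$ is a nonzero isotropic vector. The form then descends to a nondegenerate form on $V=\one^\perp/\Q\one$, and $\dim V=m'-2\le2r$. By \eqref{eq:orth}, all $\alpha_y$ and $\xi_w$ define vectors in $V$.

Let $U_1\subset V$ be spanned by the $\alpha_y$ for the first chosen copies of the columns, and $U_2$ by those for the second copies. These subspaces are orthogonal by \eqref{eq:orth}, so $\dim U_1+\dim U_2\le 2r$. Say $\dim U_1\le r$. With $y$ ranging over the first copies, the integer matrix $\bigl(-\theta\langle\alpha_y,\xi_w\rangle\bigr)$ has rank at most $r$. By \eqref{eq:known}, it is a completion of $B$.
\end{proof}

Now apply the construction to the matrices $B(\nu)$ of Lemma~\ref{lem:matrix}. We obtain a computable sequence of braids $\beta(\nu)$. Their number of strands $n_0$ and the integer $T$ do not depend on $\nu$. Call $\nu$ \emph{good} if $B(\nu)$ has a completion of rank at most $r$. No algorithm decides whether $\nu$ is good.

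\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\varepsilon=1/(5n_0^2)$. Given $n\ge n_0$, put $M=\lfloor n/n_0\rfloor$. Then $M\ge n/(2n_0)$, so $\varepsilon n^2<M^2$.

Replacing every strand by $M$ parallel strands, and then adding $n-Mn_0$ trivial ones, is a homomorphism $\phi\colon P_{n_0}\to P_n$. Let $L(\nu)$ be the closure of $\phi(\beta(\nu))$. Its linking numbers vanish because $\beta(\nu)\in\gamma_2$.

Suppose $\nu$ is good, and write $\beta(\nu)=\beta'\rho$ as in Proposition~\ref{prop:upper}. The image of each factor of $\beta'$ is undone by $M^2$ crossing changes. What remains is the closure of $\phi(\rho)\in\gamma_k$, which is $C_k$-trivial by Theorem~\ref{thm:habiro}. So $d(L(\nu),\CC)\le TM^2$.

Suppose $\nu$ is not good, and take any sequence of crossing changes moving $L(\nu)$ into $\CC\subset\M_k$. Choose one strand uniformly and independently from each of the $n_0$ cables. The chosen sublink is the closure of $\beta(\nu)$, and the sequence moves it into $\M_k$. By Proposition~\ref{prop:lower}, it undergoes at least $T+2$ mixed crossing changes. A given crossing change of the sequence is a mixed crossing change of the chosen sublink with probability at most $1/M^2$. Taking expectations gives $d(L(\nu),\CC)\ge(T+2)M^2$.

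An estimate of $d(L(\nu),\CC)$ with error at most $\varepsilon n^2$ would therefore decide whether $\nu$ is good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
Let $L$ be the closure of $\beta(\nu)$. If $\nu$ is good, then the link $\widehat{\beta'}$ of Proposition~\ref{prop:upper} has unlinking number at most $T$. By Theorem~\ref{thm:habiro}, it is $C_k$-equivalent to $L$ and has the same Milnor invariants of length at most $k$. If $\nu$ is not good, then Proposition~\ref{prop:lower} shows that every link with these Milnor invariants has unlinking number at least $T+2$. Either function would thus decide whether $\nu$ is good.
\end{proof}

\section{Exact values in low degree and for two components}\label{sec:low}

We first compute $u_3$. Write $a_2$ for the coefficient of $z^2$ in the Conway polynomial of a knot. We use two known results.

The first is due to Taniyama and Yasuhara \cite{TY}. A link is $C_3$-trivial if and only if its linking numbers vanish, every $a_2(L_i)$ is zero, every $\bar\mu(iijj)$ with $i\ne j$ is even, and every triple linking number $\bar\mu(ijl)$ is zero.

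The second is the degree two case of the inductive step in \cite[Section 3]{BDMV}. Suppose that a simple forest for $L$ contains a degree one clasper with leaves on $L_i$ and $L_j$, where $i=j$ is allowed. Suppose it also contains a degree two tree with two of its leaves on $L_i$ and $L_j$. Then that tree can be removed without changing the result of surgery. In exchange, the degree one clasper is replaced by another on the same components, and trees of degree at least three are added. The other trees keep their degrees, and their leaves stay on the same components.

Let $S$ be a set of components of $L$, and let $D$ be a set of pairs of components with linking number zero. Call a pair \emph{open} if it has linking number zero and is not in $D$. Call $(S,D)$ a \emph{cover} of $L$ if:
\begin{enumerate}
\item[(i)] $a_2(L_i)=0$ whenever $i\notin S$;
\item[(ii)] $\bar\mu(iijj)$ is even whenever $\{i,j\}$ is open and $i,j\notin S$;
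\item[(iii)] $\bar\mu(ijl)=0$ whenever all three pairs in $\{i,j,l\}$ are open.
\end{enumerate}

\begin{theorem}\label{thm:u3}
For every link, $u_3(L)=\Lambda(L)+\min\bigl(|S|+2|D|\bigr)$, where the minimum is over all covers $(S,D)$.
\end{theorem}

\begin{proof}
Take a sequence of crossing changes ending at a $C_3$-trivial link. Let $S$ consist of the components that undergo a self-crossing change. Let $D$ consist of the pairs with linking number zero that undergo a mixed one. The sequence has length at least $\Lambda(L)+|S|+2|D|$. The sublinks in (i) and (ii) are unchanged, and those in (iii) undergo only self-crossing changes. So the invariants in (i)--(iii) equal their final values, and $(S,D)$ is a cover.

Conversely, let $(S,D)$ be a cover. Make $\Lambda(L)$ crossing changes that kill the linking numbers. For each pair in $D$, make a crossing change and undo it. On each component in $S$, make a nugatory crossing change. The result $L'$ has vanishing linking numbers, and the invariants named in (i)--(iii) are unchanged.

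Write $L'$ as the closure of a string link. We can kill its remaining invariants by multiplying by string links of three kinds, each obtained from the trivial one by a single degree two tree.
\begin{itemize}
\item A local trefoil or figure-eight knot changes $a_2(L_i)$ by $\pm1$. Its tree has all leaves on $L_i$.
\item A Whitehead string link changes the parity of $\bar\mu(iijj)$. Its tree has one leaf on one of the two components and two on the other, whichever we prefer.
\item A Borromean braid changes $\bar\mu(ijl)$ by $\pm1$. Its tree has one leaf on each of the three components.
\end{itemize}
None of these affects the other invariants in the criterion of \cite{TY}, so we reach a $C_3$-trivial link.

Regard our crossing changes as degree one claspers for $L$. By general position, they form a simple forest together with the trees just added. By (i)--(iii), we can choose these trees so that two leaves of each lie on the same components as the leaves of some degree one clasper. Remove the trees one at a time by the result of \cite{BDMV}. The new degree one claspers give $\Lambda(L)+|S|+2|D|$ crossing changes that make $L$ $C_3$-trivial.
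\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every link is $C_1$-trivial, and a link is $C_2$-trivial exactly when its linking numbers vanish \cite{MN}. So $u_1=0$ and $u_2=\Lambda$, which gives (1). Part (3) follows from Theorem~\ref{thm:approx}.

For (2), the invariants in (i)--(iii) can be computed from a diagram in polynomial time. By Theorem~\ref{thm:u3}, a cover certifies $u_3(L)\le m$, so the problem is in NP.

Given a graph, take one strand for each vertex and multiply together one Whitehead string link for each edge. The closure has unknotted components and vanishing linking and triple linking numbers. Also, $\bar\mu(iijj)$ is odd exactly when $ij$ is an edge. Placing an edge in $D$ costs more than placing one of its ends in $S$. Hence $u_3$ is the least size of a vertex cover of the graph, which is NP-hard to determine \cite{Karp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
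We begin with $k=3$. If $S$ contains every component and the open pairs form a triangle-free graph, then $(S,D)$ is a cover. These conditions are also necessary when all the $a_2(L_i)$ and $\bar\mu(ijl)$ are nonzero, and the string links above produce such a link. By Mantel's theorem, the largest triangle-free graph on $n$ vertices has $\lfloor n^2/4\rfloor$ edges. Theorem~\ref{thm:u3} gives
\[
C(n,3)=n+2\left(\binom n2-\left\lfloor\frac{n^2}4\right\rfloor\right)=n+2\left\lfloor\frac{(n-1)^2}4\right\rfloor.
\]

Now let $k\ge8$. Since $C(2,k)\le4$ by \cite{BDMV}, we need a link with $u_k\ge4$.

Let $L=L_1\cup L_2$ have linking number zero, and let $\Sigma$ be the double cover of $S^3$ branched over $L_1$. The order $\Delta$ of $H_1(\Sigma)$ is the determinant of $L_1$, which is odd. So linking numbers in $\Sigma$ lie in the ring $\Z_{(2)}$ of fractions with odd denominator. Let $K,K'$ be the two lifts of $L_2$, and put $\ell(L)=\lk_\Sigma(K,K')$. This is essentially the value at $-1$ of the Kojima--Yamasaki function \cite{KY}. It has three properties.

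\smallskip\noindent(A) \emph{A self-crossing change on $L_2$ alters $\ell$ by $0$ or $\pm2$.}
It lifts to two crossing changes of its own sign. They are between $K$ and $K'$ exactly when the two lobes of $L_2$ at the crossing link $L_1$ an odd number of times.

\smallskip\noindent(B) \emph{A self-crossing change on $L_1$ alters $\ell$ by $\pm2q^2\Delta/\Delta'$, where $q\in\Z_{(2)}$ and $\Delta'$ is the new determinant.}
By the Montesinos trick, the new cover is obtained by surgery on a knot $J\subset\Sigma$, along a slope at distance two from the meridian $m_J$. The covering involution preserves $J$ and exchanges $K$ and $K'$. So $q=\lk_\Sigma(K,J)$ and $q'=\lk_\Sigma(K',J)$ agree up to sign.

Rationally, the surgery slope is $p\,m_J+2\lambda$, where $\lambda$ is the rational longitude and $|p|=\Delta'/\Delta$. In $H_1(\Sigma\setminus(J\cup K');\Q)$ we have $[K]=q\,m_J+\ell\,m_{K'}$ and $\lambda=q'm_{K'}$. Killing the slope gives $[K]=(\ell-2qq'/p)\,m_{K'}$, as claimed.

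\smallskip\noindent(C) \emph{If $L$ is $C_k$-trivial, then $\ell(L)\in2^{k-2}\Z_{(2)}$.}
Let $\pi$ be the link group. Let $Z$ be the first homology of the corresponding double cover of the link exterior, with deck transformation $t$. By induction, the $(j+1)$-st lower central subgroup of $\pi$ maps into $(1-t)^jZ=2^{j-1}(1-t)Z$ for $j\ge1$. The Milnor invariants of length at most $k$ vanish, so the longitude of $L_2$ lies in the $k$-th lower central subgroup \cite{M2}. Its lift parallel to $K$ is therefore divisible by $2^{k-2}$ in $Z$. Now apply the homomorphism $\lk_\Sigma(\,\cdot\,,K')\colon Z\to\Z_{(2)}$.

\smallskip
Perform $-1/12$ surgery on one component of the Borromean rings. The other two components form a link in $S^3$ with linking number zero. The surgered circle bounds a disk that meets either chosen one of them twice and misses the other. So this link arises from the unlink by twelve self-crossing changes of the same sign on either component, with each lobe linking the other component once. By (A), $\ell=\pm24$ for both orderings of the components.

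Tie the knot $5_2$ locally into each component, and call the result $L$. This does not change $\ell$. Each component now has determinant $7$ and $a_2=2$.

Suppose that at most three crossing changes make $L$ $C_k$-trivial. Each component needs a self-crossing change, and the number of mixed ones is even, so none is mixed. After reordering, there is exactly one on $L_1$ and there are at most two on $L_2$.

The final first component has $a_2=0$, so its determinant $\Delta'$ is $\pm1$ modulo $8$. Apply (A), (B) and (C), and divide by two. For some $N\in\{10,11,12,13,14\}$ we obtain
\[
N\equiv v\,q^2\pmod{32\,\Z_{(2)}},\qquad\text{where } v=\pm7/\Delta'\equiv\pm1\pmod 8 .
\]
If $q$ is odd, the right side is $\pm1$ modulo $8$. If $q$ is twice an odd element, it is $\pm4$ modulo $32$. Otherwise it is divisible by $16$. None of the five values of $N$ fits, so $u_k(L)\ge4$.
\end{proof}

\begin{thebibliography}{99}

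\bibitem{BDMOV} A.~Bosman, C.~W.~Davis, T.~Martin, C.~Otto and K.~Vance, \emph{How many crossing changes or Delta-moves does it take to get to a homotopy trivial link?}, preprint, 2025.

\bibitem{BDMV} A.~Bosman, C.~W.~Davis, T.~Martin and K.~Vance, \emph{Gordian distance and clasper surgery for links}, arXiv:2605.03062.

\bibitem{CST} J.~Conant, R.~Schneiderman and P.~Teichner, \emph{Clasper concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem{dMRST} A.~de Mesmay, Y.~Rieck, E.~Sedgwick and M.~Tancer, \emph{The unbearable hardness of unknotting}, Adv. Math. 381 (2021), 107648.

\bibitem{HL} N.~Habegger and X.-S.~Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem{Hab} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem{Karp} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

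\bibitem{KT} D.~Koenig and A.~Tsvietkova, \emph{NP-hard problems naturally arising in knot theory}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 420--441.

\bibitem{Koh} T.~Kohno, \emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures}, Invent. Math. 82 (1985), 57--75.

\bibitem{KY} S.~Kojima and M.~Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979), 213--228.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{M1} J.~Milnor, \emph{Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem{M2} J.~Milnor, \emph{Isotopy of links}, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{MN} H.~Murakami and Y.~Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989), 75--89.

\bibitem{OTY} Y.~Ohyama, K.~Taniyama and S.~Yamada, \emph{Realization of Vassiliev invariants by unknotting number one knots}, Tokyo J. Math. 25 (2002), 17--31.

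\bibitem{Pol} M.~Polyak, \emph{Skein relations for Milnor's $\mu$-invariants}, Algebr. Geom. Topol. 5 (2005), 1471--1479.

\bibitem{Rom} V.~A.~Roman'kov, \emph{Diophantine questions in the class of finitely generated nilpotent groups}, J. Group Theory 19 (2016), 497--514.

\bibitem{Shi} Ya.~Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559.

\bibitem{Sta} T.~Stanford, \emph{Braid commutators and Vassiliev invariants}, Pacific J. Math. 174 (1996), 269--276.

\bibitem{TY} K.~Taniyama and A.~Yasuhara, \emph{Clasp-pass moves on knots, links and spatial graphs}, Topology Appl. 122 (2002), 501--529.

\end{thebibliography}

\end{document}
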